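# A half-page proof of the Cañizo–Mischler subgeometric Harris theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Cañizo and Mischler (arXiv:2110.09650, Theorem 4.8) gives constructive subgeometric decay rates for a stochastic operator. It assumes two weak Lyapunov conditions, two $N$-step coupling conditions and an interpolation inequality. We prove it in half a page, with no auxiliary lemmas. The idea is to add to the weighted norm of a measure the total variation norms of its first $N$ iterates. The resulting quantity decreases at every step. The proof gives closed-form constants and shows that the second coupling condition is unnecessary. The continuous-time theorem, the geometric theorem, and existence and uniqueness of equilibrium follow in a few lines each.

## 1. The theorem and earlier work

Let $\mathcal M$ be the space of finite signed measures on a nonempty measurable space $\Omega$. Let $\mathcal P$ denote the probability measures and $\mathcal N$ the measures of total mass zero. A *weight* is a measurable function $V:\Omega\to[1,\infty)$. We write
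$$\|\mu\|=|\mu|(\Omega),\qquad \|\mu\|_V=\int V\,d|\mu|,$$
and $\mathcal M_V,\mathcal P_V,\mathcal N_V$ for the subsets on which $\|\cdot\|_V$ is finite.

A *stochastic operator* is a linear map $S:\mathcal M\to\mathcal M$ that preserves positivity and mass. It maps $\mathcal N$ into itself. Since $|S\mu|\le S|\mu|$, it satisfies $\|S\mu\|\le\|\mu\|$. No transition kernel or Feller property is assumed.

For weights $V,W$, constants $\sigma,\gamma\in(0,1)$, $K\ge0$, $A>K/\sigma$ and an integer $N\ge1$, the Lyapunov and coupling conditions are
$$\|S\mu\|_V+\sigma\|\mu\|_W\le\|\mu\|_V+K\|\mu\|\qquad(\mu\in\mathcal M_V),\tag{L}$$
$$\|\nu\|_W\le A\|\nu\|\ \Longrightarrow\ \|S^N\nu\|\le\gamma\|\nu\|\qquad(\nu\in\mathcal N_W).\tag{C}$$
Condition (L) implies $S\mathcal M_V\subset\mathcal M_V\subset\mathcal M_W$.

For a third weight $U\ge V$, the interpolation condition is
$$\lambda V\le W+\xi(\lambda)\,U\qquad(\lambda>0),\tag{I}$$
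where $\xi:(0,\infty)\to[0,\infty)$ and $\xi(\lambda)/\lambda\to0$ as $\lambda\to0$. It determines the rate
$$\Theta=F^{-1},\qquad F(x)=\int_x^1\frac{ds}{\xi^*(s)},\qquad \xi^*(s)=\sup_{\lambda>0}\bigl(\lambda s-\xi(\lambda)\bigr).$$

This rate is well defined. On $(0,1]$ the function $\xi^*$ is nondecreasing, with values in $(0,\infty]$. By (I) it is finite at any value $s_0$ of $V/U$. Since $\xi\ge0$, we have $\xi^*(s)\le s\,\xi^*(s_0)/s_0$ for $s\le s_0$. Thus $F(0+)=\infty$, and $F$ is continuous and strictly decreasing where it is positive. So $\Theta(t)$ is positive for $t>0$ and decreases to $0$. We set $\Theta(0)=1$.

**Theorem A** (Cañizo–Mischler [CM, Theorem 4.8]). *Let $S$ be a stochastic operator and let $V_1\le V_2$ be weights. For $i=1,2$, let $\varphi_i:[1,\infty)\to[1,\infty)$ be concave, with $\varphi_i(1)=1$ and $\varphi_i(v)/v\to0$ as $v\to\infty$. Assume that:*

1. *(L) and (C) hold for both pairs $(V,W)=(V_i,\varphi_i(V_i))$, with constants $\sigma_i,K_i,A_i,\gamma,N$;*
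2. *(I) holds for $(W,V,U)=(\varphi_1(V_1),V_1,V_2)$, with $\xi$ increasing.*

*Then there are constructive constants $C>0$ and $\rho\in(0,1)$ such that, for all $\nu\in\mathcal N_{V_2}$ and $n\ge1$,*
$$\|S^n\nu\|_{V_1}\le C\,\Theta(\rho n)\|\nu\|_{V_2},\qquad \|S^n\nu\|\le\frac Cn\,\Theta(\rho n)\|\nu\|_{V_2}.$$

### Earlier work

Subgeometric rates for Markov chains and processes were obtained from return-time estimates by Tuominen and Tweedie [TT], Douc, Fort, Moulines and Soulier [DFMS], and Douc, Fort and Guillin [DFG]. Coupling proofs appear in [DMS, AFV, Ha], the first two with explicit constants. Butkovsky [Bu] treats Wasserstein distances. These results concern Markov kernels and express the rate through $\int dv/\varphi(v)$ rather than through a general interpolation inequality.

On the analytic side, Hairer and Mattingly [HM] proved the geometric Harris theorem by a contraction in the norm $\|\cdot\|+\beta\|\cdot\|_V$. See [DG] for a recent extension under geometric drift. Cañizo and Mischler adapted this norm to prove Theorem A. Fonte Sanchez, Gabriel and Mischler [FGM, Section 6] give a version for positive semigroups on Banach lattices, again with a Doeblin–Harris condition for two norms.

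The simplest proof of Theorem A that I know of is the original one. It uses four lemmas (4.3, 4.10, 4.11, 4.12) and a five-step argument. Its main difficulty is that (L) concerns one step while (C) concerns $N$ steps. The Hairer–Mattingly norm is then shown to decrease only along a subsequence of times, which depends on $\nu$ and on the weight. Each estimate must afterwards be transferred back to all times.

### What is new

The new ingredient is the one-step inequality (4) below, valid for every $N$. It removes the subsequences and proves the following stronger form of Theorem A.

**Theorem 1.** *Let $S$ be a stochastic operator and let $W,V,U$ be weights with $V\le U$. Assume (L), (C), (I) and, for some $K'\ge0$,*
$$\|S\mu\|_U\le\|\mu\|_U+K'\|\mu\|\qquad(\mu\in\mathcal M_U).\tag{G}$$
*Put*
$$\alpha=\sigma-\frac KA,\qquad c=1+\frac{KN}{1-\gamma},\qquad r=\frac\alpha c,\qquad B=1+\frac{K'}r .$$
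*Then, for all $\nu\in\mathcal N_U$ and $n\ge1$,*
$$\|S^n\nu\|_V\le cB\,\Theta(rn)\,\|\nu\|_U,\tag{1}$$
$$\|S^n\nu\|\le\frac{2B}{rn}\,\Theta\Bigl(\frac{rn}2\Bigr)\|\nu\|_U.\tag{2}$$

To recover Theorem A, take $(W,V,U)=(\varphi_1(V_1),V_1,V_2)$. Condition (G), with $K'=K_2$, is the Lyapunov condition for $V_2$ with its dissipation term discarded. Since $0<\alpha<1$, we may take $\rho=r/2$ and $C=2B/r$.

In particular, Theorem A needs neither the coupling condition for $V_2$, nor any dissipation for $V_2$, nor concavity.

## 2. Proof of Theorem 1

For $\nu\in\mathcal N_V$ write
$$m_n=\|S^n\nu\|,\qquad w_n=\|S^n\nu\|_W,\qquad v_n=\|S^n\nu\|_V .$$
The sequence $(m_n)$ is nonincreasing, and $m_n\le\min(v_n,w_n)$.

**Dissipation.** For every $n\ge0$,
$$m_n\le\frac{w_n}A+\frac{m_n-m_{n+N}}{1-\gamma}.\tag{3}$$
Indeed, both terms on the right are nonnegative. If the first is smaller than $m_n$, then (C) makes the second at least $m_n$. Now define
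$$E_n=v_n+\frac K{1-\gamma}\,(m_n+m_{n+1}+\dots+m_{n+N-1}),$$
so that $v_n\le E_n\le c\,v_n$. By (L) and (3),
$$E_n-E_{n+1}\ \ge\ \sigma w_n-Km_n+K\,\frac{m_n-m_{n+N}}{1-\gamma}\ \ge\ \alpha w_n.\tag{4}$$
Summing gives
$$\sum_{k\ge n}m_k\le\sum_{k\ge n}w_k\le\frac{E_n}\alpha.\tag{5}$$

**Decay.** By homogeneity, assume $\|\nu\|_U=1$. Then $E_0\le c$, and (G) and (5) give
$$\|S^n\nu\|_U\le1+K'\sum_{k\ge0}m_k\le B.$$
Put $x_n=E_n/(cB)$, so that $x_n\le v_n/B\le1$. Integrating (I) against $|S^n\nu|$ gives
$$w_n\ge\lambda v_n-\xi(\lambda)B\ge B\bigl(\lambda x_n-\xi(\lambda)\bigr).$$
Taking the supremum over $\lambda$ and using (4), we get $x_n-x_{n+1}\ge r\,\xi^*(x_n)$. Since $\xi^*$ is nondecreasing, either $x_n=0$ or
$$F(x_n)\ge\sum_{k<n}\int_{x_{k+1}}^{x_k}\frac{ds}{\xi^*(s)}\ge\sum_{k<n}\frac{x_k-x_{k+1}}{\xi^*(x_k)}\ge rn .$$
In both cases
$$v_n\le E_n\le cB\,\Theta(rn),\tag{6}$$
which proves (1). Finally, by the monotonicity of $(m_k)$, (5) and (6),
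$$\frac n2\,m_n\le\sum_{k=\lceil n/2\rceil}^n m_k\le\frac{E_{\lceil n/2\rceil}}\alpha\le\frac Br\,\Theta\Bigl(\frac{rn}2\Bigr).$$
This proves (2). ∎

### Comparison and credit

The proof of Theorem A is now complete. The table shows what replaces each part of the original argument.

| In [CM] | Here |
|---|---|
| Lemma 4.3: find the first time at which coupling applies, and obtain dissipation after a $\nu$-dependent number of steps between $N$ and $2N-1$ | Inequality (4), at every step |
| Step 1: a second modified norm and a second subsequence, to bound the $V_2$-norm | Sum (G), using (5) |
| Lemmas 4.10 and 4.11, Step 2: comparison with an ODE along a subsequence | A lower Riemann sum for $F$ |
| Steps 3 and 4, Lemma 4.12: fill the gaps in the subsequence and control time shifts of $\Theta$ | Not needed |
| Step 5: gain the factor $1/n$, then repeat Steps 3 and 4 | The last display |

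The interpolation between weights and the summation that gains the factor $1/n$ are ideas of [CM]. For $N=1$, the quantity $E_n$ is a multiple of the norm of [HM], and an inequality of the form (3) appears in the second proof of the geometric theorem in [CM].

Adding a finite sum along the orbit to a Lyapunov function is a classical device, as in adapted norms and Lyapunov–Krasovskii functionals. Bounding a recursion by an integral is also standard; compare Petrov's lemma in [Bu, Lemma 4.2].

## 3. Consequences

### Equilibrium and the geometric theorem

Inequalities (3)–(5) use only (L) and (C).

**Corollary 2.** *Let the stochastic operator $S$ satisfy (L) and (C).*

*(a) $S$ has exactly one invariant measure $\mu^*$ in $\mathcal P$. It lies in $\mathcal P_W$, and $\|S^n\mu-\mu^*\|\to0$ for every $\mu\in\mathcal P$.*

*(b) Under the hypotheses of Theorem 1, for $\mu\in\mathcal P_U$ and $n\ge1$,*
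$$\|S^n\mu-\mu^*\|_W\le\frac Br\,\Theta(rn)\,\|S\mu-\mu\|_U .$$

*(c) If $W=V$, then $\|S^n\nu\|_V\le c\,(1-r)^n\|\nu\|_V$ for all $\nu\in\mathcal N_V$ and $n\ge0$.*

*Proof.* (a) Take $\mu\in\mathcal P_V$, for instance a Dirac mass, and apply (5) to $\nu=S\mu-\mu$. It shows that $(S^n\mu)$ is Cauchy in the Banach space $\mathcal M_W$. The limit $\mu^*\in\mathcal P_W$ is invariant, because $S$ is continuous in total variation.

By (5), $\|S^n\nu\|\to0$ for every $\nu\in\mathcal N_V$, so the limit does not depend on $\mu\in\mathcal P_V$. Any $\mu\in\mathcal P$ is the total variation limit of its normalized restrictions to $\{V\le R\}$ as $R\to\infty$. Since the operators $S^n$ are non-expansive, $S^n\mu\to\mu^*$ for this $\mu$ too. Uniqueness follows.

(b) With $\nu=S\mu-\mu$ we have $\|S^n\mu-\mu^*\|_W\le\sum_{k\ge n}w_k$. Apply (5) and (6).

(c) Here $w_n=v_n\ge E_n/c$, so (4) gives $E_{n+1}\le(1-r)E_n$. ∎

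Parts (a) and (c) contain the geometric Harris theorem [CM, Theorem 3.2]. Part (a) also contains the existence and uniqueness results [CM, Theorem 4.4, Corollaries 4.5 and 4.6], without a Feller assumption or a second weight. Parts (a) and (b) give the convergence to $\mu^*$ that, as noted in [CM, Remark 4.9(2)], cannot be obtained by applying Theorem A to $\mu-\mu^*$.

### Continuous time

Let $(S_t)_{t\ge0}$ be a semigroup of stochastic operators with $S_0=I$. No continuity in $t$ is assumed. For weights $W\le V$ and constants $\sigma,b>0$, the Lyapunov condition of [CM] is
$$\|S_t\mu\|_V+\sigma t\|S_t\mu\|_W\le\|\mu\|_V+bt\Bigl(1+\frac{\sigma t}2\Bigr)\|\mu\|\qquad(t\ge0,\ \mu\in\mathcal M_V).\tag{L$'$}$$

**Corollary 3.** *Assume (L′). Assume also (C), with $S^N$ replaced by $S_T$ for some $T>0$, and with $A>b/\sigma$. Then the semigroup has exactly one invariant probability measure, and it lies in $\mathcal P_W$.*

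*Suppose further that (I) holds for a weight $U\ge V$, and that every $S_t$ with $t\le T$ satisfies (G) with the same $K'$. Then there are explicit $C,\rho>0$ such that, for $\nu\in\mathcal N_U$ and $t>0$,*
$$\|S_t\nu\|_V\le C\,\Theta(\rho t)\|\nu\|_U,\qquad\|S_t\nu\|\le\frac Ct\,\Theta(\rho t)\|\nu\|_U .$$

*Proof.* Choose $N$ so large that $h=T/N$ satisfies $b(1+\sigma h/2)<\sigma A$. As in [CM], set
$$\widetilde V=\frac{V+\sigma hW}{1+\sigma h},\qquad\text{so that}\qquad 1\le\widetilde V\le V\le(1+\sigma h)\widetilde V.$$
Add $\sigma h\|\mu\|_W$ to both sides of (L′) at $t=h$, and divide by $1+\sigma h$. This gives (L) for $S_h$ and the pair $(\widetilde V,W)$, with
$$\widetilde\sigma=\frac{\sigma h}{1+\sigma h},\qquad\widetilde K=\frac{bh(1+\sigma h/2)}{1+\sigma h}<\widetilde\sigma A .$$
Condition (C) holds because $S_h^N=S_T$. By Corollary 2, $S_h$ has a unique invariant probability $\mu^*$, and $\mu^*\in\mathcal P_W$. Each $S_t\mu^*$ is also an invariant probability of $S_h$, so it equals $\mu^*$.

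For the rates, (I) holds for $\widetilde V$ because $\widetilde V\le V$. Thus Theorem 1 applies to $S_h$, with some constant $r$. Put $\rho=r/(4h)$.

If $t\ge h$, write $t=nh+s$ with $0\le s<h$, so that $n\ge t/(2h)$. Apply (1) and (2) to $S_s\nu$, and use $\|S_s\nu\|_U\le(1+K')\|\nu\|_U$.

If $t<h$, both bounds follow from $\|S_t\nu\|_U\le(1+K')\|\nu\|_U$, provided $C\ge(1+K')\max(1,h)/\Theta(\rho h)$. ∎

This yields the continuous-time main result [CM, Theorem 5.4], with the factor $\rho$ that is shown below to be necessary. That theorem assumes (I), together with (L′) and (C) for both pairs $(V_i,\varphi_i(V_i))$. Condition (L′) for $V_2$ implies (G) for $t\le T$, so the rates follow. The first part of the corollary, applied to the second pair, places the equilibrium in $\mathcal P_{\varphi_2(V_2)}$.

## Appendix. Two details in the printed statements

The October 2021 text of [CM] omits two dependences that its own proofs produce. Neither can be avoided, so the statements above lose no strength by including them.

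**The constants in Theorem A depend on $N$.** The list of dependences in [CM, Theorem 4.8] does not mention $N$. Take $\Omega=\{0,1\}$, all weights equal to $1$, and
$$S\mu=q\mu+(1-q)\mu(\Omega)\delta_0,\qquad q=2^{-1/N}.$$
For every $N$, the hypotheses hold with $\sigma_i=K_i=\gamma=1/2$, $A_i=2$ and $\xi(\lambda)=\lambda^2/4$. But $\|S^N\nu\|=\|\nu\|/2$ on $\mathcal N$, so no decay is uniform in $N$.

**The factor $\rho$ in Corollary 3 is needed.** The rates in [CM, Theorem 5.4] are printed as $\Theta(t)$ and $\Theta(t/2)/t$. On $\Omega=\{0,1,2,\dots\}$, take $\varepsilon=1/100$ and
$$S_t\delta_k=e^{-\varepsilon t/(1+k)}\delta_k+\bigl(1-e^{-\varepsilon t/(1+k)}\bigr)\delta_0 .$$
Let $V_1=e^{2k}$, $V_2=e^{4k}$ and $\varphi_i(v)=2v/(2+\log v)$. The hypotheses hold:

- Since $\varphi_i(V_i)\le V_i/(1+k)$ and $(1+a)e^{-a}\le1$, condition (L′) holds with $\sigma=\varepsilon$ and $b=2\varepsilon$.
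- Condition (C) holds for any $A$ and $T$. If $\nu\in\mathcal N$ and $\|\nu\|_W\le A\|\nu\|$, then $\nu_+$ and $\nu_-$ each have mass at least $\|\nu\|/4$ in the finite set $\{W\le4A\}$. Hence $S_T\nu_+$ and $S_T\nu_-$ both dominate a fixed positive multiple of $\|\nu\|\delta_0$.
- Condition (I) holds with $\xi(\lambda)=\lambda e^{2-2/\lambda}$, as one sees by separating the cases $\lambda\le1/(1+k)$ and $\lambda>1/(1+k)$.

Choosing $\lambda$ with $e^{2-2/\lambda}=s/2$ gives $\xi^*(s)\ge s/(3+\log(1/s))$. Therefore $\Theta(t)\le e^{3-\sqrt t}$. On the other hand, for $\nu=\delta_k-\delta_0$ and $t=100(1+k)^2$,
$$\|S_t\nu\|\ge e^{-5(1+k)}\|\nu\|_{V_2}=e^{-\sqrt t/2}\|\nu\|_{V_2}.$$
As $k\to\infty$, this contradicts both printed rates.
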